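\documentclass[12pt,noshowpacs,nofootinbib,notitlepage,amsmath]{revtex4-1}
\usepackage{amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Shortest Measurement That Tells an Exotic Compact Object from a Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close to an exotic compact object (ECO), or for how long, a massless scalar field in 3+1 dimensions must be measured to tell its ground state from the Boulware state of a black hole in a single run. Let $M$ be the mass and $t_d\gg M$ the echo delay. At proper heights much greater than $M^3/t_d^2$ no measurement succeeds, whatever the stable spherical interior. At much smaller heights an array of Unruh-DeWitt detectors succeeds with probability close to one, provided the boundary reflects low frequencies. For a laboratory at a fixed radius the minimal duration is $16M\ln(t_d/M)+O(M)$, which is exponentially shorter than the echo delay. A perfectly absorbing boundary, once quantized canonically, is invisible on these scales.
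\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave observations have made it a practical question whether dark compact bodies have horizons. The alternatives, known as exotic compact objects (ECOs), include gravastars~\cite{Mazur} and 2-2-holes~\cite{HoldomRen}, and they resemble a black hole down to a radius just above $2M$. Their standard signature is an echo~\cite{Mark,CardosoPani}. A classical probe sees only the black hole response until the first echo can return~\cite{ZhangRen}.

The ground state of a quantum field, however, depends on the boundary everywhere. Holdom, Mann and Zhang~\cite{HMZ} exploited this with an Unruh-DeWitt (UDW) detector~\cite{Unruh,DeWitt}. They computed its rate after an infinitely long interaction and found resonances set by the echo delay. Later work has treated finite-time moving detectors outside a Robin boundary~\cite{Anarboev}, and the $s$-wave stress tensor outside an absorbing surface~\cite{Kaminaga}. It is also known that a detector can respond to a surrounding shell in less than the light-crossing time~\cite{Ng,Cong}, and the vacuum polarizations of stars and black holes have been compared~\cite{AndersonFabbri,Arrechea}. These works evaluate particular expectation values. They do not decide when the difference rises above the quantum noise, or whether another measurement would do better. Questions of that kind have been studied for holographic microstates~\cite{BaoOoguri}, but to our knowledge not for ECOs.

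In this paper we optimize over all measurements, and show that an array of UDW detectors attains the optimal threshold up to a constant factor. Each detector has two levels, zero gap, and the interaction
\be
H_{\rm int}(t)=\sigma_x\int d^3x\,F(t,\mathbf x)\,\phi(t,\mathbf x).
\ee
Since the field commutator is a c-number, the evolution operator is exactly $e^{-i\sigma_x\phi(F)}$ up to a phase~\cite{Landulfo}. In a centered Gaussian state the transition probability is then
\be
p=\tfrac12\left(1-e^{-2\langle\phi(F)^2\rangle}\right).
\label{prob}
\ee

We set $2M=1$ unless $M$ is displayed, and write $x=r^*=r-1+\ln(r-1)$ for the Schwarzschild tortoise coordinate. With real spherical harmonics, $\phi=\sum\psi_{\ell m}Y_{\ell m}/r$ obeys
\be
(\partial_t^2-\partial_x^2+V)\psi_{\ell m}=0,\qquad
V=\left(1-\frac1r\right)\left[\frac{\ell(\ell+1)}{r^2}+\frac1{r^3}\right].
\label{wave}
\ee
The ECO boundary lies at $x_0=-L$ with $L\gg1$. A point near the would-be horizon has proper height $\rho\simeq4Me^{x/2}$ above it. If $\rho_0$ is the height of the boundary, then
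\be
t_d=4ML+O(M),\qquad L\simeq2\ln(4M/\rho_0).
\ee

\section{Formalism}

We first describe the two states to be compared. Mode labels are omitted where possible, and $\|\cdot\|_2$ is the $L^2$ norm.

\subsection{Black hole}

Each mode is governed by $A=-\partial_x^2+V$ on $L^2(\mathbb R)$. With $\pi=\partial_t\psi$, the Boulware state is the Gaussian state with
\be
\langle\psi\psi\rangle=\tfrac12A^{-1/2},\qquad\langle\pi\pi\rangle=\tfrac12A^{1/2},\qquad\langle\{\psi,\pi\}\rangle=0.
\label{ground}
\ee
Let $\cS_B$ be the real Hilbert space of Cauchy data $\mathbf g=(g_0,g_1)$ with norm
\be
\|\mathbf g\|^2=\|A^{1/4}g_0\|_2^2+\|A^{-1/4}g_1\|_2^2.
\label{norm}
\ee
We regard the covariance of a Gaussian state as a symmetric tensor over $\cS_B$, or equivalently as an operator on it. The Boulware covariance is then $\cC_B=\frac12$. Complex data split orthogonally into positive and negative frequency parts $\mathbf g^\pm$. Complex conjugation exchanges the two kinds, and
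\be
\|\mathbf g^-\|^2=\tfrac12\left\|A^{-1/4}\left(A^{1/2}g_0-ig_1\right)\right\|_2^2.
\label{negpart}
\ee

\subsection{ECO}

We allow any stable, static, spherically symmetric interior that couples linearly to the field. For each $\ell$, the interior has variables $\kappa$ in some Hilbert space, and $A$ is replaced by the operator $A_E$ of a closed quadratic form
\be
\int_{x_0}^\infty(\psi'^2+V\psi^2)\,dx+q_\ell\big(\psi(x_0),\kappa\big),\qquad q_\ell\ge0.
\label{form}
\ee
This includes a minimally coupled field in any static spherical horizonless geometry that is Schwarzschild for $x>x_0$. Zero modes of $A_E$ vanish outside and are discarded. Equations~(\ref{ground}) and~(\ref{norm}), with $A_E$ in place of $A$, define the ground state covariance $\cC_E$ and the space $\cS_E$.

Minimizing over $\kappa$ shows that the exterior part of $(A_E+\xi^2)^{-1}$, for $\xi>0$, is the Green function with boundary condition $\psi'=\Lambda\psi$ at $x_0$, where
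\be
\Lambda(\xi)=\inf_\kappa\left[q_\ell(1,\kappa)+\xi^2\|\kappa\|^2\right]\in[0,\infty].
\ee
The reflectivity at imaginary frequency $\omega=i\xi$ is
\be
R_\ell(\xi)=\frac{\xi-\Lambda}{\xi+\Lambda}\in[-1,1].
\ee
The boundaries of Ref.~\cite{HMZ} have constant $R_\ell=R^W$. They are realized by attaching a semi-infinite string, as in Lamb's model of damping~\cite{Lamb}: take $q_\ell=\int_0^\infty\kappa'^2$ with $\kappa(0)=\sqrt\gamma\,\psi(x_0)$ and $\gamma=(1-R^W)/(1+R^W)$, so that $\Lambda=\gamma\xi$. The Dirichlet case $R^W=-1$ is $\Lambda=\infty$.

The black hole is itself of the form~(\ref{form}), with the region $x<x_0$ as its interior. Writing $k=\ell+1$, we have $0<V\le k^2e^x$, and the trial function $e^{\xi(x-x_0)}$ gives
\be
\xi\le\Lambda_B\le\xi+k^2e^{-L}.
\label{LB}
\ee

Let $u(\xi,x)>0$ be the solution of $u''=(V+\xi^2)u$ that decays at infinity, and define
\be
\mu=-u'/u,\qquad\mu_0=\mu(\xi,x_0),\qquad\hat u=u/u(\xi,x_0).
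\ee
The Green function with parameter $\Lambda$ is the Dirichlet one plus $\hat u(x)\hat u(x')/(\mu_0+\Lambda)$. We insert this in
\[
\tfrac12A^{-1/2}=\frac1\pi\int_0^\infty\frac{d\xi}{A+\xi^2},\qquad
\tfrac12A^{1/2}=\frac1\pi\int_0^\infty d\xi\left[1-\frac{\xi^2}{A+\xi^2}\right].
\]
On $x>x_0$ this yields
\be
\cC_E-\cC_B=\frac1\pi\int_0^\infty d\xi\,\beta\left[(\hat u,0)^{\otimes2}-(0,\xi\hat u)^{\otimes2}\right],\qquad
\beta=\frac1{\mu_0+\Lambda}-\frac1{\mu_0+\Lambda_B}.
\label{diff}
\ee
For every interior, $|\beta|\le1/\mu_0$. Representations of this type are familiar from accelerated mirrors~\cite{CandelasDeutsch,Saharian}.

\section{Results}

Consider an observer with access to the whole region $x>x_1$ at $t=0$. The fields there generate the algebra of the domain of dependence $|t|<x-x_1$, in the same way for both spacetimes. A yes-no measurement by any apparatus coupled inside this domain is an operator $0\le\Pi\le1$ of that algebra~\cite{FewsterVerch}. We define
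\be
D=\sup_\Pi\left|\langle\Pi\rangle_E-\langle\Pi\rangle_B\right|,\qquad N=e^{-x_1}\simeq(4M/\rho)^2,
\ee
where $\rho$ is the height of $x_1$. With equal priors the least error probability in one run is $(1-D)/2$~\cite{Helstrom}. The quantity $N$ is roughly the number of modes $(\ell,m)$ whose low-frequency turning point lies in the region, and $D$ is nondecreasing in $N$.

Throughout, $c$ and $C$ are positive numerical constants that may change from line to line. They do not depend on $L$, $N$, $\ell$ or the interior. We take $L$ sufficiently large and, except in Section~\ref{sec:abs}, $e^3\le N\le L^5$. This range contains the whole transition.

\medskip\noindent\textbf{Result 1.} \emph{For every interior of the form~(\ref{form}),}
\be
D\le C\left(\frac{\sqrt N}{L^2}+\frac1{\sqrt L}\right).
\label{upper}
\ee

\noindent\textbf{Result 2.} \emph{For each $0<R_0\le1$ there is a constant $K$ with the following property. Suppose that $R_\ell(\xi)\ge R_0$ for all $\ell$ and all $0<\xi\le K/L$, or that $R_\ell(\xi)\le-R_0$ there. Then, for $L$ large enough in terms of $R_0$, counting the excitations in an array of at most $N$ UDW detectors achieves}
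\be
D\ge1-2\exp\left(-cR_0^2\,N/L^4\right).
\label{lower}
\ee
We call such a boundary reflecting. Every constant $R^W\neq0$ qualifies, with $R_0=|R^W|$. So does a boundary that reflects only at frequencies far below $1/M$.

Together the two results locate the transition at $N\sim L^4$, that is, at the height
\be
\rho_*=\frac{4M}{L^2}\simeq\frac{64M^3}{t_d^2}\simeq\frac{M}{\ln^2(4M/\rho_0)}.
\ee
As $L\to\infty$, we have $D\to0$ for every ECO if $\rho/\rho_*\to\infty$, and $D\to1$ for every reflecting ECO if $\rho/\rho_*\to0$. The threshold depends only logarithmically on the height of the boundary.

An observer who stays far away can trade height for time.

\medskip\noindent\textbf{Result 3.} \emph{Let a laboratory at a fixed tortoise radius $r^*$ operate for a Killing time}
\be
T=2r^*+16M\ln\frac{t_d}{4M}+\tau,
\label{time}
\ee
\emph{with $\tau$ fixed and $t_d/M$ sufficiently large. For every ECO, all measurements made beyond $r^*$ during this time satisfy $D\le C\big(e^{\tau/8M}+\sqrt{M/t_d}\big)$. For a reflecting ECO, UDW detectors confined between $r^*$ and $r^*+2M$ achieve $D\ge1-2\exp(-cR_0^2e^{\tau/4M})$.}

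\medskip
Discrimination therefore changes from impossible to nearly certain within a time window of width $O(M)$. An echo would need the time $2r^*+t_d+O(M)$.

For orientation, take $M=10M_\odot$ and $\rho_0$ equal to the Planck length. Then $L\approx180$, $t_d\approx730M$, $16M\ln L\approx83M$ and $\rho_*\approx2\,$m. These figures show the scales only, since we have not evaluated the constants.

\section{Analysis}

The boundary changes the variance of each accessible mode by an amount of order $L^{-2}$. Averaging over $N$ independent modes detects this when $\sqrt N\gtrsim L^2$. The harder task is to exclude a better strategy. A change in a nearly pure mode can be seen by counting rare excitations, and this could in principle succeed already at $N\sim L^2$. We show that it does not.

Let $a=-2\ln k$, which is approximately the low-frequency turning point of the mode $\ell$. The estimates on radial functions used below are proved in Appendix~\ref{app:radial}.

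\subsection{Detector array}

We prove Result 2. We may assume $N\ge L^4$, since otherwise~(\ref{lower}) is empty for $c\le\ln2$. Select the modes with $x_1\le a\le x_1+1$. There are between $N/2$ and $N$ of them. Fix a smooth bump $g\ge0$ of unit integral, and translate it so that its support lies in $(x_1,x_1+1)$. Couple one detector to each observable $\psi_{\ell m}(g)=\int g\,\psi_{\ell m}\,dx$. By~(\ref{trace}) its variance is at most $C$ in both states. By~(\ref{diff}) the variances differ by
\be
\Delta=\frac1\pi\int_0^\infty d\xi\,\beta\,\langle g,\hat u\rangle^2.
\ee

Equations~(\ref{trace}) and~(\ref{mu}) give $1/\mu_0\le CL$. By~(\ref{LB}), replacing $\Lambda_B$ with $\xi$ changes $\beta$ by at most $CLk^2e^{-L}/\mu_0$. By~(\ref{wall}), this changes $\Delta$ by an amount exponentially small in $L$. After the replacement $\beta$ becomes
\be
\beta_0=\frac{R_\ell\,(\xi+\Lambda)}{(\mu_0+\Lambda)(\mu_0+\xi)}.
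\ee
This has the sign of $R_\ell$. Since $\mu_0\ge\xi$, it obeys $|R_\ell|\,\xi/(2\mu_0^2)\le|\beta_0|\le1/\mu_0$.

For $\xi\le1/L$, Eqs.~(\ref{mubounds}) and~(\ref{growth}) give $|u'(x_0)|\le Cu(a)$ and $u\ge c\,u(a)$ on the support of $g$. Hence
\be
|\beta_0|\langle g,\hat u\rangle^2\ge\frac{R_0\,\xi\,\langle g,u\rangle^2}{2u'(x_0)^2}\ge cR_0\,\xi .
\ee
These frequencies contribute at least $cR_0/L^2$ to $|\Delta|$. Frequencies between $1/L$ and $K/L$ contribute with the same sign. By~(\ref{wall}), the remaining ones contribute at most $Ce^{-K/2}/L^2$. For $K$ large in terms of $R_0$, we conclude that $|\Delta|\ge cR_0/L^2$, with one sign for all the selected modes.

By~(\ref{prob}), each transition probability is shifted in the same direction by at least $cR_0/L^2$. The outcomes are independent, because both states factorize over $(\ell,m)$. We compare the number of excited detectors with the midpoint of its two mean values. Hoeffding's inequality~\cite{Hoeffding} bounds each error probability by $\exp(-cR_0^2N/L^4)$, which proves~(\ref{lower}).

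\subsection{Arbitrary measurements}

We now prove Result 1. Write $\doteq$ for equality on $x>x_1$, and set
\be
s=k/\sqrt N=e^{(x_1-a)/2},\qquad d=1+(a-x_1)_+ .
\ee
The letter $w$ denotes any weight of the form $Cd^{\,p}e^{-cs}$, with a numerical exponent $p$. Since $d=1+2\ln_+(1/s)$, comparison with an integral over $s$ gives
\be
\sum_\ell(2\ell+1)\,w\le CN.
\label{sum}
\ee
We call a mode \emph{active} if $\ln^2L\le k\le\sqrt N\ln^2L$. A quantity is \emph{negligible} if it is $O(L^{-n})$ for every $n$, uniformly over modes and interiors. There are at most $L^6$ active modes, and they have $d\le C\ln L$. Let $0\le\eta\le1$ be a smooth step of fixed shape, equal to $0$ for $x\le x_1-1$ and to $1$ for $x\ge x_1$.

The appendices establish four facts. Trace and Hilbert-Schmidt norms refer to $\cS_B$.
\begin{enumerate}
\item[(a)] Multiplication by $\eta$ maps $\cS_B$ into $\cS_E$ with norm at most $Cd^{1/4}$.
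\item[(b)] For every mode, $\cC_E-\cC_B\doteq Y$ with $\|Y\|_{\rm tr}\le wL^{-3/2}$.
\item[(c)] For an active mode, $\cC_E-\cC_B\doteq\epsilon\,\bh\otimes\bh+Y$, where $\bh\in\cS_B$, $|\epsilon|\le C/L^2$, and $\|Y\|_{\rm tr}\le wL^{-4}$ plus a negligible term.
\item[(d)] For this $\bh$, we have $\bh\otimes\bh\doteq\Sigma$ up to a term of negligible trace norm. Here $\Sigma$ is real and symmetric, has only $(++)$ and $(--)$ frequency components, and satisfies $\|\Sigma\|_{\rm HS}\le w$.
\end{enumerate}
Fact (d) is the main step. It says that, as far as the observer can tell, the leading effect of the boundary is a squeezing of the Boulware state. Squeezing lowers the fidelity only at second order.

We use (c) and (d) for the active modes and (b) for the others. In (b), the modes with $k<\ln^2L$ contribute at most $C/L$ to the total trace norm, and those with $s>\ln^2L$ contribute negligibly. Taking the direct sum over $(\ell,m)$ and using~(\ref{sum}), we obtain
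\be
\cC_E\doteq\tfrac12+\tfrac12Z+Y,\qquad Z=2\bigoplus\epsilon\,\Sigma,
\ee
where, with $\delta=N/L^4+1/L$,
\be
\sum_{\ell m}d^{1/2}\left(\|Z_{\ell m}\|_{\rm HS}^2+\|Y_{\ell m}\|_{\rm tr}\right)\le C\delta .
\label{total}
\ee
The operator norm of $Z$ is at most $C(\ln L)^p/L^2\le1$.

Since $Z$ has only $(++)$ and $(--)$ components, it anticommutes with the complex structure of $\cS_B$. Its nonzero eigenvalues therefore come in pairs $\pm z_j$. It follows that $\frac12e^Z$ is the covariance of a product of single-mode squeezed states in the Boulware Fock space. The squared overlap of this product with the Boulware state is
\be
\prod_j\frac1{\cosh(z_j/2)}\ge\exp\left(-\|Z\|^2_{\rm HS}/16\right).
\label{overlap}
\ee
Write $\frac12e^Z=\frac12+\frac12Z+Y'$, so that $0\le Y'\le\frac12Z^2$, and split $Y=Y_+-Y_-$ into its positive and negative parts. Then
\be
\cC_E+\eta\,(Y_-+Y')\,\eta\;\doteq\;\tfrac12e^Z+Y_+ .
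\label{match}
\ee

Adding a positive trace-class tensor $U$ to a covariance amounts to displacing the state by a Gaussian random vector $\mathbf g$ of covariance $U$. A pure state of covariance $\frac12e^Z$ has squared overlap $\exp(-\frac12\langle\mathbf g,e^{-Z}\mathbf g\rangle)$ with its displacement by $\mathbf g$. By Jensen's inequality, its squared fidelity with the randomly displaced state is at least $\exp(-\frac e2\tr U)$. The same bound holds for the ECO ground state, with the trace taken in $\cS_E$. Finally, states with squared fidelity $\mathcal F$ have distance at most $\sqrt{1-\mathcal F}$, and restriction to a subalgebra cannot increase the distance.

We apply these bounds to three pairs of states.
\begin{itemize}
\item By (a) and~(\ref{total}), the left side of~(\ref{match}) describes a state within $C\sqrt\delta$ of the ECO ground state.
\item By~(\ref{total}), the right side describes a state within $C\sqrt\delta$ of the squeezed state.
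\item By~(\ref{total}) and~(\ref{overlap}), the squeezed state is within $C\sqrt\delta$ of the Boulware state.
\end{itemize}
The two sides of~(\ref{match}) define the same state on the observer's algebra. Hence $D\le C\sqrt\delta$, which is~(\ref{upper}).

\subsection{Duration}

Let $X$ be the tortoise radius of the laboratory. The region $x>X$, $|t|<T/2$ lies in the domain of dependence of $x>X-T/2$. Result 1 therefore applies with $N=e^{T/2-X}$. By~(\ref{time}), this equals $L^4e^{\tau/4M}(1+o(1))$, which proves the first half of Result 3.

For the second half, take the observables $\psi_{\ell m}(g)$ of Result 2 with $x_1=X-T/2+2$. We move them into the laboratory by an explicit form of the timelike tube theorem~\cite{Borchers}. Write $\Box_\ell=\partial_t^2-\partial_x^2+V$. By the time-slice property, $\psi(g)=\psi(F_0)$ for a smooth spacetime function $F_0$ supported in $|t|<\frac14$, $x_1-\frac14<x<x_1+\frac54$.

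The operator $\Box_\ell$ is also hyperbolic with $x$ as the evolution variable. Let $G$ be the solution of $\Box_\ell G=F_0$ that vanishes to the left of the support of $F_0$. It is supported in $|t|<x-x_1+\frac12$. Choose a smooth function $\vartheta(x)$ equal to $1$ for $x\le X+\frac14$ and to $0$ for $x\ge X+\frac34$. Then $\vartheta G$ has compact support in $x>x_0$, so $\psi(\Box_\ell(\vartheta G))=0$ in both spacetimes. Therefore
\be
\psi(g)=\psi(F),\qquad F=-[\Box_\ell,\vartheta]\,G .
\ee
The function $F$ is smooth and supported in $X<x<X+1$, $|t|<T/2$. Detectors with these profiles reproduce the statistics of Result 2 with $N=e^{T/2-X-2}$. This completes the proof of Result 3.

\section{Case $R^W=0$}
\label{sec:abs}

A perfect absorber is not reflecting, and Result 1 can be improved greatly for it. With $\Lambda=\xi$, Eq.~(\ref{LB}) and $1/\mu_0\le CL$ give $|\beta|\le CLk^2e^{-L}/\mu_0$. The proof of (b) requires only $N\le e^{L/3}$, and now yields $\|Y\|_{\rm tr}\le wk^2e^{-L}$ for every mode. Since $k^2=Ns^2$, the sum in~(\ref{total}) is at most $CN^2e^{-L}$, with $Z=0$. The argument following~(\ref{total}) then gives
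\be
D\le CNe^{-L/2}\qquad(e^3\le N\le e^{L/3}).
\ee
In particular, a laboratory at a fixed radius that operates for a time $t_d/3$ has $D=O(e^{-t_d/24M})$.

Reference~\cite{HMZ} found instead that a perfect absorber has a markedly lower response rate than a black hole. The difference arises because only modes incident from infinity were kept there. For $|R^W|<1$ these modes are incomplete, and the field built from them does not have the canonical commutator. An absorbing surface must also supply vacuum noise, as in the treatment of Ref.~\cite{Kaminaga}.

In our model the noise consists of the waves arriving along the string. For $R^W=0$, the operator $A_E$ is just $A$ with $V$ set to zero on $x<x_0$. The waves from the string become the up-modes as $L\to\infty$, and each partial wave of the rate tends to its black hole value. This correction does not affect the rates of Ref.~\cite{HMZ} for $R^W=\pm1$.

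\section{Summary}

We have found the threshold at which one measurement of a scalar field tells a reflecting ECO from a black hole. It lies at a proper height of order $M^3/t_d^2$. For a distant laboratory it corresponds to a duration $16M\ln(t_d/M)+O(M)$, which is doubly logarithmic in the height of the boundary. An array of UDW detectors reaches the threshold, and no stable spherical interior or other measurement improves on it by more than a constant factor in height.

These are statements about a test field in its ground state, with the Boulware state as the reference, as in Ref.~\cite{HMZ}. We have placed no limit on the number of detectors or on their couplings. The distant laboratory must read modes that are exponentially weak at its radius, so Result 3 is a limit of principle. The corresponding thresholds for bounded couplings, for thermal states and for spinning objects remain open.

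\appendix

\section{Radial estimates}
\label{app:radial}

For $x\le1$, the relation $r-1=e^xe^{1-r}$ gives
\be
c\,e^{x-a}\le V\le e^{x-a}.
\label{Vb}
\ee
Let $y\le0$ and $y'=\max(a,y)$. Since $V\ge c$ on $[y',y'+1]$, and $|g(y)-g(y')|^2\le(y'-y)\int_y^{y'}g'^2$, we have
\be
|g(y)|^2\le C\left[1+(a-y)_+\right]\int_y^\infty(g'^2+Vg^2)\,dx .
\label{trace}
\ee
By duality, $\|A^{-1/2}g\|_2\le Cd^{1/2}\|g\|_{L^1}$ for $g$ supported in $[x_1-1,0]$, and the same holds for $A_E$. We also use $\|A^{\pm1/4}g\|_2^2\le\|g\|_2\|A^{\pm1/2}g\|_2$ repeatedly.

The logarithmic derivative of $u$ has the variational form
\be
\mu(\xi,y)=\min_{g(y)=1}\int_y^\infty\left[g'^2+(V+\xi^2)g^2\right]dx .
\label{mu}
\ee
Thus $\mu\ge\xi$, and $\mu\ge c/[1+(a-y)_+]$ for $y\le0$. If $V\ge\nu^2$ on $[y,y+1]$, then $\mu\ge\nu\tanh\nu$. A linear trial function on the same interval gives an upper bound. Hence
\be
\mu\ge c\,e^{(y-a)/2}\quad(a\le y\le0),\qquad\mu\le C\quad(y\le\min(a+1,0),\ \xi\le1).
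\label{mubounds}
\ee
In particular, $u(y)/u(a)\le C\exp(-ce^{(y-a)/2})$ for $a\le y\le0$.

Because $V\ge0$, comparison with the free equation gives
\[
u(x_0)\ge u(y)\mu(y)(y-x_0),\qquad|u'(x_0)|\ge u(y)\mu(y)\cosh\xi(y-x_0).
\]
For $y-x_0\ge L/2$ it follows that
\be
\frac{\hat u(y)^2}{\mu_0}=\frac{u(y)^2}{u(x_0)|u'(x_0)|}\le\frac{4e^{-\xi L/2}}{L\,\mu(y)^2}.
\label{wall}
\ee
We apply this at $y=x_1-2$. If $a\le x_1-2$, then $\mu\ge cs$ on $[x_1-2,x_1-1]$, and otherwise $s\le e$. In either case,
\be
\hat u(x_1-1)^2/\mu_0\le wL^{-1}e^{-\xi L/2}.
\label{wall2}
\ee

Any solution of $-\psi''+V\psi=\omega^2\psi$ obeys
\[
\psi(x)=\psi(a)\cos\omega(a-x)-\psi'(a)\frac{\sin\omega(a-x)}\omega+\int_x^a\frac{\sin\omega(y-x)}\omega\,V\psi\,dy .
\]
By~(\ref{Vb}), $\int_{-\infty}^a(1+a-y)V\,dy\le2$. For $|\omega|\le1$ and $x\le a$, Gronwall's inequality then gives
\be
\frac{|\psi(x)|}{1+a-x}+|\psi'(x)|+|\omega\psi(x)|\le C\left(|\psi(a)|+|\psi'(a)|\right)e^{|{\rm Im}\,\omega|(a-x)} .
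\label{growth}
\ee

\emph{Proof of (a).} Let $A_1$ and $A_2$ be $A$ and $A_E$ in either order. Multiplication by $\eta$ is a contraction between the two $L^2$ spaces. By~(\ref{form}) and~(\ref{trace}), $\|A_2^{1/2}\eta g\|_2\le Cd^{1/2}\|A_1^{1/2}g\|_2$. The Heinz inequality~\cite{Heinz} states that, for a contraction $S$ and nonnegative self-adjoint operators $B_1,B_2$, the bound $\|B_2Sg\|\le\Gamma\|B_1g\|$ implies $\|B_2^{1/2}Sg\|\le\Gamma^{1/2}\|B_1^{1/2}g\|$. Therefore $\|A_2^{1/4}\eta g\|_2\le Cd^{1/4}\|A_1^{1/4}g\|_2$. Taking adjoints and exchanging $A_1$ with $A_2$ gives the same bound for the powers $-1/4$. This proves (a).

\emph{Proof of (b).} Put $u_1=u(\xi,x_1-1)$. From $\mu\ge\xi$ we get $\|\eta u\|_2^2\le u_1^2/(2\xi)$. Integration by parts gives
\[
\|A^{1/2}\eta u\|_2^2+\xi^2\|\eta u\|_2^2=\|\eta'u\|_2^2\le Cu_1^2 .
\]
Let $j=(A+\xi^2)\eta u$. By~(\ref{trace}),
\[
|\langle j,g\rangle|=\left|\int(\eta''ug+2\eta'ug')\,dx\right|\le Cd^{1/2}u_1\|A^{1/2}g\|_2 .
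\]
Hence $\xi^2\|A^{-1/2}\eta u\|_2\le\|A^{-1/2}j\|_2+\|A^{1/2}\eta u\|_2\le Cd^{1/2}u_1$. Combining these estimates, we find
\be
\|(\eta u,0)\|^2+\|(0,\xi\eta u)\|^2\le Cd^{1/2}\xi^{-1/2}u_1^2 .
\label{unorm}
\ee
Define $Y$ by~(\ref{diff}) with $\eta\hat u$ in place of $\hat u$. Equations~(\ref{wall2}) and~(\ref{unorm}) give
\be
\|Y\|_{\rm tr}\le\frac wL\int_0^\infty\xi^{-1/2}e^{-\xi L/2}\,d\xi\le wL^{-3/2}.
\label{crude}
\ee

\section{Reduction to a static solution}
\label{app:static}

Here we prove (c). An active mode has $-6\ln L\le a\le-3$, and $e^{-ck}$ is negligible for it. Let $\omega_c=c_0/d$, where the constant $c_0\le\frac14$ is small enough that $16c_0^2\le V/2$ on $[a,0]$. For complex $|\omega|\le4\omega_c$, define $v(\omega,x)$ on $x\le0$ by
\be
-v''+Vv=\omega^2v,\qquad v(\omega,a)=1,\qquad v(\omega,0)=0.
\ee
Since ${\rm Re}(V-\omega^2)\ge V/2$ on $[a,0]$, this solution exists, is unique, and is analytic in $\omega^2$.

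On $[a,0]$ we have $|v|''\ge\frac12V|v|$ in the sense of distributions. By the maximum principle, $|v|$ lies below the decaying zero-frequency solution for the potential $V/2$, normalized at $a$. That solution also obeys~(\ref{mubounds}). On any unit interval in $[a,0]$, the equation gives $\sup|v'|\le C(1+\sup V)\sup|v|$. Thus
\be
|v|+|v'|\le C\exp\left(-ce^{(x-a)/2}\right),\qquad a\le x\le0,
\label{vdecay}
\ee
while~(\ref{growth}) controls $v$ for $x\le a$.

Let $\zeta$ be a fixed smooth step, equal to $1$ for $x\le-1$ and to $0$ for $x\ge-\frac12$. On the support of $\eta$ we have $|\omega|(a-x)\le1$. Equations~(\ref{trace}), (\ref{growth}) and~(\ref{vdecay}) therefore give
\be
\|(\eta\zeta v,0)\|+\|(0,\eta\zeta v)\|\le w,\qquad|\omega|\le4\omega_c .
\label{vnorm}
\ee
We define the analytic family of Cauchy data
\be
\bv(\omega)=\eta\zeta\,v(\omega,\cdot)\,(1,-i\omega),\qquad\bh=\bv(0).
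\ee

Return to~(\ref{diff}), with the cutoff $\eta$ inserted. By~(\ref{crude}), the frequencies $\xi>\omega_c$ have negligible trace norm, because $\omega_cL\ge cL/\ln L$. For $\xi\le\omega_c$, set $\tilde u=u/u(a)$ and $\tilde\beta=\beta\,\hat u(a)^2$. Equation~(\ref{wall}) at $y=a$ gives
\be
|\tilde\beta|\le CL^{-1}e^{-\xi L/2}.
\label{bt}
\ee

We may replace $\eta\tilde u$ by $\eta\zeta v(i\xi,\cdot)$. To see this, write the difference as $(1-\zeta)\tilde u+\eta\zeta(\tilde u-v)$. The proof of~(\ref{unorm}), with $1-\zeta$ as the cutoff, bounds the squared norms of the first piece by $C\xi^{-1/2}e^{-ck}$. The function $\tilde u-v$ solves the radial equation, vanishes at $a$, and is at most $Ce^{-ck}$ at $0$. The maximum principle, the derivative bound above and~(\ref{growth}) show that it is negligible, together with its derivative, on $[x_1-1,0]$. After integration against $\tilde\beta$, the replacement has negligible trace norm.

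Finally, $v$ is even in $\omega$, so Cauchy's estimate and~(\ref{vnorm}) give
\[
\|(\eta\zeta v(i\xi,\cdot),0)-\bh\|\le w\xi^2,\qquad\|(0,\xi\eta\zeta v(i\xi,\cdot))\|^2\le w\xi^2 .
\]
The bracket in~(\ref{diff}), normalized at $a$, is thus $\bh\otimes\bh$ up to trace norm $w\xi^2$. Set $\epsilon=\pi^{-1}\int_0^{\omega_c}\tilde\beta\,d\xi$. By~(\ref{bt}), $|\epsilon|\le C/L^2$ and $\int\xi^2|\tilde\beta|\,d\xi\le C/L^4$. This proves (c).

\section{Positive-frequency wave packets}
\label{app:packets}

Here we prove (d). We first approximate the static data $\bh$ on $x>x_1$ by positive-frequency waves, which is a quantitative instance of the Reeh-Schlieder property~\cite{ReehSchlieder}. We then combine the approximations by a telescoping sum of the kind used in interpolation theory~\cite{BerghLofstrom}.

Let $f$ be a polynomial of degree at most $n$, where $n\ge1$, and put $\tilde f(\omega)=\omega f(\omega)$. On $[0,\omega_c]$, Markov's inequality and the Legendre expansion give
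\[
|f(0)|=|\tilde f'(0)|\le\frac{2(n+1)^2}{\omega_c}\sup|\tilde f|\le\frac{2(n+1)^2(n+2)}{\omega_c^{3/2}}\|\tilde f\|_2 .
\]
By the Riesz representation theorem there is a real function $p_n$ such that, for all these $f$,
\be
\int_0^{\omega_c}p_nf\,d\omega=f(0),\qquad\|p_n/\omega\|_2\le Cn^3d^{3/2},\qquad\|p_n\|_{L^1}\le Cn^3 .
\label{pn}
\ee
Define the wave packet
\be
H_n(t,x)=\zeta(x)\int_0^{\omega_c}p_n(\omega)\,v(\omega,x)\,e^{-i\omega t}\,d\omega ,
\ee
and let $\bH_n$ be its Cauchy data at $t=0$. We need three properties of it.

First, $\eta\bH_n=\int p_n\bv\,d\omega$. By~(\ref{vnorm}), $\bv$ differs on $[0,\omega_c]$ from its Taylor polynomial of degree $n$ by at most $w4^{-n}$ in norm. Thus
\be
\|\bh-\eta\bH_n\|\le w\,n^34^{-n}\le w\,2^{-n}.
\label{approx}
\ee

Second, for real $\omega>0$ the functions $v$ are generalized eigenfunctions of $-\partial_x^2+V$ on $(-\infty,0)$ with a Dirichlet condition at $0$. As $x\to-\infty$ they oscillate with amplitude $J(\omega)/\omega$, where $J\le C$ by~(\ref{growth}). By the half-line Plancherel formula~\cite{Teschl}, the integral in $H_n$ has squared $L^2$ norm $\frac\pi2\int p_n^2J^2\omega^{-2}d\omega$. Its frequencies are below $1$, so its energy norm obeys the same bound. Hence
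\be
\|H_n\|_2+\|A^{1/2}H_n\|_2\le Cn^3d^{3/2}.
\label{Hnorm}
\ee

Third, $H_n$ is almost of positive frequency for $A$ itself. We have
\[
(\partial_t^2+A)H_n=\int p_n\,j_\omega\,e^{-i\omega t}d\omega,\qquad j_\omega=-\zeta''v-2\zeta'v' .
\]
By~(\ref{vdecay}), $j_\omega$ is bounded by $Ce^{-ck}$, and it is supported in $[-1,-\frac12]$. The function $b=(A^{1/2}-i\partial_t)H_n$ satisfies $(A^{1/2}+i\partial_t)b=(\partial_t^2+A)H_n$, so
\be
b(t)=\int p_n\,(A^{1/2}+\omega)^{-1}j_\omega\,e^{-i\omega t}d\omega+e^{iA^{1/2}t}b_0 .
\ee
Both $b$ and the integral contain only time dependences $e^{-i\omega t}$ with $\omega\ge0$. The last term contains only the opposite ones. It must therefore be constant in time, and so it vanishes, because $A$ has no kernel. Using~(\ref{negpart}) and~(\ref{pn}), we obtain
\be
\|\bH_n^-\|\le\int\frac{|p_n|}\omega\,\|A^{-1/4}j_\omega\|_2\,d\omega\le Cn^3d\,e^{-ck}.
\label{Hneg}
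\ee
Since $i\partial_tH_n=A^{1/2}H_n-b$, Eqs.~(\ref{Hnorm}) and~(\ref{Hneg}) also give $\|\bH_n\|\le Cn^3d^{3/2}$.

Now set $\bh_0=\bh$ and $\bh_n=\bH_n+(\bh-\eta\bH_n)$, and write $P_n=\bh_n^+$ and $Q_n=\bh_n^-$. Let $n_*=\lceil(\ln L)^{3/2}\rceil$. Because $k\ge\ln^2L$ and $k\ge s$, the right side of~(\ref{Hneg}) is at most $w2^{-n}$ for $n\le n_*$. For $0\le n\le n_*$ we therefore have
\be
P_n+Q_n\doteq\bh,\qquad\|P_n\|\le C(n+1)^3d^{\,p},\qquad\|Q_n\|\le w\,2^{-n}.
\label{PQ}
\ee

As $\bh$ is real, $P_0=\bar Q_0$, and
\be
\bh\otimes\bh=\bar Q_0\otimes\bar Q_0+Q_0\otimes Q_0+\left(\bar Q_0\otimes Q_0+Q_0\otimes\bar Q_0\right).
\ee
The first two terms are already of types $(++)$ and $(--)$. For the mixed terms we use $Q_n-Q_{n+1}\doteq P_{n+1}-P_n$, which gives
\be
\bar Q_n\otimes Q_n-\bar Q_{n+1}\otimes Q_{n+1}\doteq\bar Q_n\otimes(P_{n+1}-P_n)+(\bar P_{n+1}-\bar P_n)\otimes Q_{n+1}.
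\ee
On the right, the first term is of type $(++)$ and the second is of type $(--)$. By~(\ref{PQ}), each has Hilbert-Schmidt norm at most $w(n+1)^32^{-n}$, which is summable in $n$.

We sum over $0\le n<n_*$, add the complex conjugate, and symmetrize the tensors. These operations preserve the span of the $(++)$ and $(--)$ components. The result is
\be
\bh\otimes\bh\doteq\Sigma+\bar Q_{n_*}\otimes Q_{n_*}+Q_{n_*}\otimes\bar Q_{n_*},
\ee
with $\Sigma$ real and symmetric and $\|\Sigma\|_{\rm HS}\le w$. The last two terms have trace norm at most $w4^{-n_*}$, which is negligible. This proves (d).

\end{document}
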